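\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\calA}{\mathcal A}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\Mmob}{\mathcal M_g^{\textup{mob}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\divi}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmnostar}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmknostar}{Remark}
\newtheorem*{conven}{Conventions and notations}

\begin{document}

\title{On mobility of curves on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castryck and Voight proved that the nondegenerate curves of genus $g\geq4$,
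which move in linear systems on toric surfaces, depend on $2g+1$ moduli (on
$16$ if $g=7$). We allow all rational surfaces and all linear systems of
positive dimension, and show that the resulting locus in $\calM_g$ has
dimension exactly $2g+5$ when $g$ is sufficiently large. This maximum is
attained by the curves of gonality at most $5$; the other curves in the locus
depend on at most $2g-2$ moduli.
\end{abstract}

\maketitle

Let $C$ be a smooth projective curve of genus $g\geq2$ over $\C$. We call $C$
\emph{mobile} if it can be embedded in a smooth projective rational surface $S$
in such a way that $\dim|C|\geq1$. The linear system $|C|$ is \emph{regular} if
$H^1(S,\calO_S(C))=0$, and \emph{superabundant} otherwise. We write $\Mmob$ for
the set of mobile curves in the coarse moduli space $\calM_g$.

In terms of equations, mobile curves arise by normalizing the general member of
a linear space of Laurent polynomials in two variables. If the space is spanned
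by the monomials in a lattice polygon, then $S$ can be taken toric and the
curves are \emph{nondegenerate}. Other spaces may have any number of base
points, of any multiplicities and in any position.

Castryck and Voight \cite{CV} showed that the locus of nondegenerate curves has
dimension $\min(2g+1,3g-3)$, except that it has dimension $16$ for $g=7$.
Castorena and Ciliberto \cite{CC}, building on work of Castelnuovo, proved that
for $g\geq22$ the curves in a single linear system on any one surface have at
most $2g+1$ moduli. In both results the surface stays fixed. When a rational
surface is allowed to vary, attention has centred on B.~Segre's question whether
the general curve of genus $g\geq11$ can be mobile. We refer to Verra
\cite{Verra} for its history, and to Sernesi \cite{Sernesi} for a proof that
it cannot move in a regular system. The obstacle to counting moduli is
superabundance: base points in special position may carry linear systems that
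Riemann--Roch does not predict.

The question we address is: \emph{On how many moduli do mobile curves depend?}
The answer comes in two parts. Sections~\ref{seclow}--\ref{secbound} contain
estimates with explicit ranges of validity.

\begin{thmnostar}
Let $g\geq2$.
\begin{enumerate}
\item[(i)] We have $\dim\Mmob\geq\min(2g+5,3g-3)$, and $\dim\Mmob\leq2g+13$ if
$g\geq20$.
\item[(ii)] The curves that move in a regular linear system on a rational
surface depend on at most $2g+7$ moduli, on at most $2g+6$ if $g\geq13$, and on
at most $2g+5$ if $g\geq16$.
\item[(iii)] The curves that move in a linear system of dimension at least
$2g+4$ on a rational surface depend on at most $2g+1$ moduli if $g\neq7$, and on
at most $16$ if $g=7$.
\end{enumerate}
\end{thmnostar}

Statement (iii) contains the upper bound of Castryck and Voight over $\C$; see
Remark~\ref{toric}. In Sections~\ref{secseven}--\ref{secmain} we prove our main
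result, which makes no assumption on the linear system.

\begin{thmnostar}
There is a constant $g_0$ such that $\dim\Mmob=2g+5$ for all $g\geq g_0$.
Moreover, for $g\geq g_0$ the mobile curves of gonality at least $6$ depend on at
most $2g-2$ moduli. In particular, for $g \geq g_0$ and $d\geq6$ the general
$d$-gonal curve is not mobile.
\end{thmnostar}

\begin{rmknostar}
Some restriction on $g$ is needed, since $\dim\Mmob\geq2g+7$ for $g=10$ and
$g=12$ (Proposition~\ref{lower}). Statement (ii) suggests that
$\dim\Mmob=2g+5$ as soon as $g\geq16$. We have not proved this, and we do not
compute a value for $g_0$.
\end{rmknostar}

The lower bound rests on the kind of singular model that B.~Segre and
Arbarello--Cornalba \cite{ACfoot} used for curves of low gonality. For the upper
bound we combine the Arbarello--Cornalba estimate for families of curves on a
surface \cite{ACpetri} with classical adjunction theory (compare \cite{ACZ}).
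This reduces the problem to curves of degree $6$ over a ruling, where parameter
counts no longer suffice. There we deform the whole pencil, as Sernesi does in
\cite{Sernesi}, and we locate the poles of the quadratic differentials that
annihilate these deformations.

\begin{conven}
We work over $\C$. A set of curves \emph{depends on at most $N$ moduli} if it
lies in a countable union of subvarieties of $\calM_g$ of dimension at most $N$,
and $\dim\Mmob$ is the least such $N$ for $\Mmob$. A curve is an
\emph{irrational cover} if it has a morphism of degree at least $2$ onto a curve
of positive genus. We write $\F_e$ for the Hirzebruch surface, so that
$\dim\Aut(\F_e)=\max(6,e+5)$. A \emph{ruling} is a morphism from a surface to
$\PP^1$ with general fibre $\PP^1$. Points to be blown up may be infinitely near.
For the theorems of Clifford, Castelnuovo and Enriques--Babbage, see \cite{ACGH}.
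\end{conven}

\section{Moduli of mobile curves}\label{secmoduli}

A \emph{pencil} of genus $g$ is a morphism $f:S\to\PP^1$ from a smooth
projective rational surface whose general fibre is a connected curve of genus
$g$, and whose fibres contain no $(-1)$-curves. If $C\subset S$ moves, choose a
line in $|C|$ through $C$, blow up its base points, and contract the
$(-1)$-curves in the fibres. This shows that the mobile curves are exactly the
smooth fibres of pencils.

Pencils of genus $g$ fall into countably many irreducible algebraic families.
The smooth fibres in one family are dense in an irreducible subvariety
$Z\subset\calM_g$, and we call $\mu=\dim Z$ the \emph{number of moduli} of the
family. Thus $\dim\Mmob$ is the largest value of $\mu$. A very general fibre of a
very general pencil in the family is a very general point of $Z$.

We will use the following classical counts. Covers of $\PP^1$ with at most $b$
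branch points depend on at most $b-3$ moduli. The curves of gonality at most $d$
form an irreducible variety of dimension $\min(2g+2d-5,3g-3)$; see
\cite{ACfoot}. By Riemann--Hurwitz, irrational covers depend on at most $2g-2$
moduli.

\begin{lem}\label{count}
Let $C$ be a very general point of an irreducible subvariety of $\calM_g$ of
dimension $\mu$, and suppose that $C$ is not hyperelliptic. Let $\nu:C\to Y$ be a
morphism to a smooth rational surface that is birational onto its image, and put
$N=\omega_C\otimes\nu^*\omega_Y^{-1}$.
\begin{enumerate}
\item[(a)] If $Y$ is the blow-up of $\F_e$ at $j$ points lying over $\ell$
distinct points of $\PP^1$, then $\mu\leq h^0(N)+j+\ell-\max(6,e+5)$.
\item[(b)] In all cases, $\mu\leq h^0(N)+10-2K_Y^2$.
\end{enumerate}
\end{lem}

\begin{proof}
On a fixed smooth surface, an irreducible family of integral curves of geometric
genus $g$ has dimension at most $h^0(N)$, computed at its general member
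\cite{ACpetri}, \cite[Section~2]{CH}. In (a), the centres of the blow-ups depend
on at most $j+\ell$ parameters: two for the first centre in each fibre, and one
for each later centre. So the pairs (centres, curve) with given $e,j,\ell$ and
$h^0(N)$ form countably many varieties of dimension at most $h^0(N)+j+\ell$.

The identity component of $\Aut(\F_e)$ acts on these pairs without changing the
moduli of $C$. Its stabilizers are finite, because $\Aut(C)$ is finite and an
element fixing the image of $C$ pointwise fixes three points on a general fibre.
Hence the curves admitting such data depend on at most the stated number of
moduli. Since $C$ is very general, (a) follows. For $Y\neq\PP^2$ we get (b) from
$\ell\leq j=8-K_Y^2$, and for $Y=\PP^2$ we argue in the same way with
$\mathrm{PGL}_3$.
\end{proof}

\begin{lem}\label{conormal}
Let $f:S\to\PP^1$ be a general pencil in a family with $\mu$ moduli. Suppose that
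$F_\infty=f^{-1}(\infty)$ is smooth, and let $C$ be a general fibre. Then the
image of the restriction map
\[ H^0\bigl(S,\Omega_S(\log F_\infty)\otimes\calO_S(K_S+C)\bigr)\to H^0(C,2K_C) \]
lies in a subspace $Q$ of dimension $3g-3-\mu$.
\end{lem}

\begin{proof}
By generic smoothness, the Kodaira--Spencer classes obtained by varying the
pencil and the fibre form a subspace of $H^1(C,T_C)$ of dimension $\mu$. Let $Q$
be its annihilator. Each such class comes from a deformation of the triple
$(S,C,F_\infty)$, so it is the restriction of some
$\xi\in H^1(S,T_S(-\log(C+F_\infty)))$. For a form $\eta$ as in the statement,
the Serre pairing of $\xi|_C$ with $\eta|_C$ is the restriction to $C$ of the
contraction of $\xi$ with $\eta$. This contraction lies in
$H^1(S,K_S+C)=H^1(S,-C)^\vee$, which vanishes because $C$ is connected and
$H^1(S,\calO_S)=0$.
\end{proof}

\section{Mobility of curves of low gonality}\label{seclow}

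We use the following theorem of Larson \cite[Theorem~1.2]{Larson}. Let
$x:C\to\PP^1$ be a general cover of degree $d$ and genus $g$, and let
$e_1\leq\dots\leq e_d$ be integers with $\sum_{i<j}\max(0,e_j-e_i-1)\leq g$. Then
some line bundle on $C$, necessarily of degree $g+d-1+\sum e_i$, has direct image
$\bigoplus\calO(e_i)$.

\begin{prop}\label{lower}
A general cover of $\PP^1$ of degree $5$ and genus $g\geq2$ is mobile. So is a
general cover of degree $6$ and genus $10$ or $12$. Hence
$\dim\Mmob\geq\min(2g+5,3g-3)$ for all $g$, and $\dim\Mmob\geq2g+7$ for
$g=10,12$.
\end{prop}

\begin{proof}
Put $m=\lceil g/2\rceil+1$. Take $e_{d-1}=e_d=0$, and take $e_1,\dots,e_{d-2}$
negative, differing by at most one, with sum $m-g-d+1$. The sum in Larson's
theorem is then $2(g+1-m)\leq g$. The two trivial summands give two sections of a
line bundle of degree $m$, whose ratio $y$ does not lie in $\C(x)$. A general
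cover has monodromy group $S_d$, so $x$ and $y$ generate $\C(C)$. They map $C$
birationally onto a curve of bidegree $(d,m')$ in $\PP^1\times\PP^1$, with
$m'\leq m$.

Blow up the singular points of this curve, of multiplicities $m_i\geq2$, to get
an embedding $C\subset S$. We have $\sum\binom{m_i}2=(d-1)(m'-1)-g$ and
$\binom{m_i+1}2\leq3\binom{m_i}2$. Therefore
\[ h^0(S,\calO_S(C))\geq(d+1)(m'+1)-\sum\binom{m_i+1}2\geq3g+4d-2-(2d-4)m. \]
The right side is at least $9$ for $d=5$. For $d=6$ and $g$ even it equals
$14-g$.
\end{proof}

\section{Regular linear systems}\label{secregular}

We first recall a standard piece of adjunction theory.

\begin{lem}\label{mmp}
Let $C$ be a nef curve on a smooth rational surface $S$, and let $k\geq1$. There
is a birational morphism $S\to Y$, composed of blow-ups at points where the image
of $C$ has multiplicity less than $k$, such that the image $C_Y$ of $C$ satisfies
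one of the following:
\begin{enumerate}
\item[(i)] $kK_Y+C_Y$ is nef;
\item[(ii)] $Y=\F_e$, and $C_Y$ has degree less than $2k$ on the fibres of a
ruling;
\item[(iii)] $Y=\PP^2$, and $C_Y$ has degree less than $3k$.
\end{enumerate}
\end{lem}

\begin{proof}
If $kK+C$ is not nef then, as $C$ is nef, it is negative on some $K$-negative
extremal ray. This ray is spanned by a $(-1)$-curve, by a fibre of a
$\PP^1$-bundle, or by a line in $\PP^2$ \cite[Theorems~1.24 and~1.28]{KM}. In the
first case, contract the curve and repeat.
\end{proof}

Multiplicities do not increase on passing to an infinitely near point. So if
$C\cdot E\geq k'$ for every $(-1)$-curve $E$ on $S$, then all centres of any
birational morphism $S\to Y$ have multiplicity at least $k'$.

\begin{prop}\label{regular}
Let $C$ be a very general point of an irreducible subvariety of $\calM_g$ of
dimension $\mu$. Suppose that $C$ lies on a smooth rational surface $S$ with
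$r=\dim|C|\geq1$.
\begin{enumerate}
\item[(a)] If $|C|$ is regular, then $\mu\leq2g+7$. Moreover $\mu\leq2g+6$ if
$g\geq13$, and $\mu\leq2g+5$ if $g\geq16$.
\item[(b)] If $r\geq2g+4$, then either $\mu\leq2g+1$, or $g=7$ and $\mu=16$.
\end{enumerate}
\end{prop}

\begin{proof}
In (b) the system is also regular, because $h^0(\calO_C(C))=r>g$. Contracting a
$(-1)$-curve $E$ with $C\cdot E\leq1$ preserves the hypotheses, so we assume that
there is none. We may also assume that $C$ is not hyperelliptic. Write $K=K_S$
and $M=2K+C$. Riemann--Roch and Lemma~\ref{count}(b) give
\begin{equation}\label{regcount}
r=g-1-K\cdot C,\qquad\mu\leq r+10-2K^2.
\end{equation}

For (a) we may assume $g\geq11$. Apply Lemma~\ref{mmp} with $k=3$. In case (ii)
the gonality is at most $5$, and in case (iii) Lemma~\ref{count}(b) gives
$\mu\leq g+15$; either way $\mu\leq2g+5$. In case (i) all centres have
multiplicity $2$, so $M$ is the pull-back of $M_Y=2K_Y+C_Y$. The divisors
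$K_Y+M_Y$ and $M_Y=\frac23(K_Y+M_Y)+\frac13C_Y$ are nef. Put $a=-K\cdot M$ and
$b=M\cdot(K+M)$, so that $b$ is even and nonnegative. Adjunction gives
$2g-2=4a+b+2K^2$, and \eqref{regcount} becomes
\[ 1\leq r=3g-3-3a-b,\qquad\mu\leq g+9+a. \]
Thus $a\leq g-2$. Furthermore, $a=g-2$ forces $b\leq2$, and $a\geq g-3$ forces
$b\leq4$. On the other hand, $(K_Y+M_Y)^2\geq0$ gives $a\leq b+8$ if
$Y\neq\PP^2$, while for $Y=\PP^2$ and $b\leq4$ we have $(a,b)=(9,0)$ or $(12,4)$.
So $a=g-2$ implies $g\leq12$, and $a\geq g-3$ implies $g\leq15$.

For (b), suppose $\mu\geq2g+2$. Then $g\geq5$, and $C$ is not trigonal or a plane
quintic. By Lemma~\ref{mmp} with $k=1$, the divisor $L=K+C$ is nef. We have
$L^2=K^2+3g-3-r$, so \eqref{regcount} reads
\[ \mu+r\leq6g+4-2L^2. \]
Hence $L^2\leq g-1$. The system $|L|$ cuts out $|K_C|$ and maps $S$ onto a
surface of degree at most $L^2$ in $\PP^{g-1}$ that contains the canonical curve.
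By Enriques--Babbage, this surface does not have the minimal degree $g-2$. We
conclude that $L^2=g-1$, $\mu=2g+2$, $r=2g+4$ and $K^2=6$.

It follows that $M\cdot L=0$ and $\chi(M)=1$, so $|M|\neq\emptyset$. Every
component $\Gamma$ of a member of $|M|$ has $L\cdot\Gamma=0$, whence $\Gamma^2<0$
and $K\cdot\Gamma=-C\cdot\Gamma\leq0$. Our assumption on $(-1)$-curves gives
$K\cdot\Gamma=0$. Therefore $0=K\cdot M=7-g$.
\end{proof}

\begin{rmk}\label{toric}
The nondegenerate curves with a given Newton polygon lie in one linear system on
a smooth toric surface. The torus acts on them with finite stabilizers, so they
have $\mu\leq r-2$ moduli. Thus $\mu\geq2g+2$ implies $r\geq2g+4$, and (b) gives
the upper bound of \cite{CV}, together with its exception in genus $7$.
\end{rmk}

\section{An upper bound for $\dim\Mmob$}\label{secbound}

For the rest of the article, $f:S\to\PP^1$ is a very general pencil in a family
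with $\mu$ moduli, and $C$ is a very general fibre. We write $F$ for the class of
a fibre, and put $K=K_S$ and $L=K+F$. The \emph{degree} of a ruling of $S$ with
fibre $\Phi$ is $F\cdot\Phi$. If $S\to Y$ is a birational morphism whose centres
have multiplicities $m_i$, then every $m_i$ is positive and
\begin{equation}\label{pushdown}
C_Y^2=\sum m_i^2,\qquad K_Y\cdot C_Y=2g-2-\sum m_i.
\end{equation}
In particular, the line bundle $N$ of Lemma~\ref{count} has degree $\sum m_i$.

\begin{prop}\label{nine}
Suppose that $C$ is not hyperelliptic. Then either $S$ has a ruling of degree at
most $9$, or
\[ \mu\leq\max\left(\tfrac{40}{21}g+13,\ \tfrac32g+19,\ g+33\right). \]
\end{prop}

\begin{proof}
Apply Lemma~\ref{mmp} with $k=5$. Case (ii) gives the ruling, and in case (iii)
Lemma~\ref{count}(b) gives $\mu\leq g+33$. In case (i), let $n_j$ be the number of
centres of multiplicity $j$ for $1\leq j\leq 4$, and put $n_0=9-K_Y^2\geq0$. By
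\eqref{pushdown}, the inequality $(5K_Y+C_Y)^2\geq0$ says that
\[ 25n_0+9n_1+16n_2+21n_3+24n_4\leq20g+205. \]
Apply Lemma~\ref{count}(b) to the blow-up of $Y$ at the centres of multiplicity
$3$ and $4$. Here $\deg N=n_1+2n_2$, so Riemann--Roch and Clifford's theorem give
\begin{align*}
\mu&\leq2(n_0+n_3+n_4)-7+\max\left(n_1+2n_2-g,\ \tfrac12n_1+n_2\right)\\
&\leq\max\left(\tfrac18(20g+205)-g,\ \tfrac2{21}(20g+205)\right)-7.\qedhere
\end{align*}
\end{proof}

Curves of gonality at most $9$ depend on at most $2g+13$ moduli. This gives the
following corollary, which completes the proof of the first theorem of the
introduction.

\begin{cor}
If $g\geq20$, then $\dim\Mmob\leq2g+13$.
\end{cor}

\section{Refining the upper bound: rulings of degree seven to nine}\label{secseven}

In this section and the next we consider a sequence of families with
$g\to\infty$, and we pass to subsequences freely. We write $a\lesssim b$ if
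$a\leq b+o(g)$, and $a\approx b$ if $a-b=o(g)$. Our aim is to contradict the
following hypothesis.
\begin{equation}\label{hyp}\tag{$*$}
\text{$\mu\gtrsim2g$, and $C$ has gonality at least $6$ and is not an irrational
cover.}
\end{equation}
Under this hypothesis Clifford's theorem can be improved.

\begin{lem}\label{clifford}
If $N$ is a line bundle on $C$ of degree $\delta\geq\frac53g$, then
\[ h^0(N)\leq\max\left(\delta-g,\ \tfrac56\delta-\tfrac23g\right)+3. \]
\end{lem}

\begin{proof}
By Riemann--Roch, it suffices to show that a base point free series of degree
$c\leq g/3$ and dimension $r\geq1$ has $r\leq c/6+1$. If its morphism is not
birational onto the image, then by \eqref{hyp} the image is rational and the
morphism has degree at least $6$, so $r\leq c/6$. Otherwise Castelnuovo's bound
gives $g\leq c^2/(2r-2)$, so $r\leq1+c^2/(2g)\leq1+c/6$.
\end{proof}

By Proposition~\ref{nine} and \eqref{hyp}, there is a ruling
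$\varphi:S\to\PP^1$ with fibre $\Phi$ and degree $d$, where $6\leq d\leq9$. We may
take $d$ constant along the sequence. A reducible fibre of a ruling contains
either two $(-1)$-curves or a multiple one, so it contains a $(-1)$-curve on
which $C$ has degree at most $d/2$. Contracting such curves repeatedly, we obtain
a morphism $S\to\F_e$ whose centres $p_1,\dots,p_n$ have multiplicities
$1\leq m_i\leq d/2$. From now on, $n_j$ is the number of these with $m_i=j$.

Let $E_i$ be the total transform of $p_i$, and put $h=\sigma+\frac e2\Phi$, where
$\sigma$ is the pull-back of a section of $\F_e$ with $\sigma^2=-e$. Then
$h^2=0$, and
\[ K=-2h-2\Phi+\sum E_i,\qquad F=dh+m\Phi-\sum m_iE_i \]
for some $m$. From $F^2=0$ and $K\cdot F=2g-2$ we obtain
\begin{equation}\label{numerics}
m=\sum\frac{m_i^2}{2d},\qquad\sum m_i\approx2g+2m,\qquad
g\approx\sum\frac{m_i(d-m_i)}{2d}.
\end{equation}

Call a set $J$ of centres \emph{closed} if, along with any centre, it contains
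all those to which that centre is infinitely near. Let $\ell(J)$ be the number of
fibres of the ruling that meet $J$. Lemma~\ref{count}(a), applied to the blow-up
of $\F_e$ at a closed set $J$, gives
\begin{equation}\label{Jcount}
\mu\leq\#J+\ell(J)+h^0(N_J)-e,\qquad\deg N_J=\sum_{p_i\notin J}m_i.
\end{equation}

\begin{prop}\label{seven}
Hypothesis \eqref{hyp} implies that $d=6$.
\end{prop}

\begin{proof}
Suppose $7\leq d\leq9$. Multiplicity $4$ occurs only if $d\geq8$, so
\eqref{numerics} gives
\begin{equation}\label{gseven}
\tfrac37n_1+\tfrac57n_2+\tfrac67n_3+n_4\lesssim g.
\end{equation}
Order the centres by nonincreasing multiplicity, in such a way that initial
segments are closed. Let $J$ be the longest initial segment that consists of
centres of multiplicity at least $3$ and has $\deg N_J\geq\frac53g$.

If $J$ contains all centres of multiplicity at least $3$, then \eqref{Jcount},
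Lemma~\ref{clifford} and \eqref{gseven} give
\[ \mu\lesssim2n_3+2n_4+\max\left(n_1+2n_2-g,\ \tfrac56n_1+\tfrac53n_2-\tfrac23g\right)
\lesssim\max\left(\tfrac95g,\tfrac53g\right). \]
Otherwise $\deg N_J\approx\frac53g$, so $h^0(N_J)\lesssim\frac{13}{18}g$. Let
$j\in\{3,4\}$ be the multiplicity of the first centre outside $J$. Then
\[ 2\,\#J+\tfrac2j\deg N_J=\sum_i\min\left(2,\tfrac{2m_i}j\right). \]
By \eqref{gseven}, the right side is $\lesssim\frac73g$ if $j=3$, and
$\lesssim2g$ if $j=4$. So \eqref{Jcount} gives $\mu\lesssim\frac{35}{18}g$ and
$\mu\lesssim\frac{34}{18}g$ respectively. Every case contradicts \eqref{hyp}.
\end{proof}

\section{Refining the upper bound: rulings of degree six}\label{secsix}

We keep hypothesis \eqref{hyp} and let $d=6$. By \eqref{numerics},
\begin{equation}\label{gsix}
g\approx\tfrac5{12}n_1+\tfrac23n_2+\tfrac34n_3,\qquad
m=\tfrac1{12}n_1+\tfrac13n_2+\tfrac34n_3.
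\end{equation}
Taking $J=\emptyset$ in \eqref{Jcount} gives the first of the inequalities
\begin{equation}\label{severi}
2m-e\gtrsim g,\qquad n_1\lesssim\tfrac32g.
\end{equation}
By \eqref{gsix} the first implies $n_1\lesssim3n_3$, and hence the second.

\subsection*{Functions of small degree}
Regard $x=\varphi|_C$ as a rational function, and let $A$ be its divisor of
poles. By \eqref{hyp}, no field lies strictly between $\C(x)$ and $\C(C)$.

\begin{lem}\label{functions}
Let $k\geq0$.
\begin{enumerate}
\item[(a)] If the poles of $u\in\C(C)\setminus\C(x)$ are bounded by $kA+P$ with
$P\geq0$, then $5k+2\deg P\geq\mu-g-6\gtrsim g$.
\item[(b)] If $|K_C-kA|\neq\emptyset$, then $k\lesssim g/5$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), the pair $(x,u)$ maps $C$ birationally onto a curve in $\F_k$ of
anticanonical degree at most $6(k+2)+2\deg P$. Lemma~\ref{count}(a) gives
$\mu\leq g-1+6(k+2)+2\deg P-(k+5)$.

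For (b), write $x_*\calO_C=\calO\oplus\bigoplus_{i=1}^5\calO(-e_i)$, with
$e_1\leq\dots\leq e_5$ and $\sum e_i=g+5$. The space $H^0(e_1A)$ is not contained
in $\C(x)$, so $e_1\gtrsim g/5$ by (a). Hence $e_5\lesssim g/5$, and
$k\leq e_5-2$ by duality.
\end{proof}

\subsection*{The ramification divisor}
The morphism $\psi=(\varphi,f):S\to\PP^1\times\PP^1$ has degree $6$. We view
$d\varphi$ and $df$ as sections of $\Omega_S(2\Phi)$ and $\Omega_S(2F)$. The
ramification divisor of $\psi$ is
\[ R=\divi(d\varphi\wedge df)\sim K+2F+2\Phi. \]
It satisfies $R\cdot\Phi=10$, and it cuts out on $C$ the ramification divisor of
$x$, of degree $2g+10$. The next lemma is the key step. It shows that a part of
$R$ which hardly meets $C$ has many adjoint curves.

\begin{lem}\label{poles}
We can write $R=D+R_1$, with $D$ and $R_1$ effective and $F\cdot D=o(g)$, in such
a way that the following hold.
\begin{enumerate}
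\item[(a)] We have $h^0(K+D)\gtrsim4g-2n$.
\item[(b)] There is a subspace $V\subset H^0(K+D-F)$ with
$\dim V\gtrsim\frac14(n_1+n_3)$. If $V\neq0$, then its moving part $G$ satisfies
$F\cdot G\leq2g-\frac12n_1-2n_2$, and $K_C-G|_C$ has a nonzero section.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\rho=2g+7-\mu$. Then $\rho\geq0$ and $\rho=o(g)$. Choose the coordinate on
the base of $f$ so that $F_\infty$ is smooth. Let $\pi:S\to Y$ be the morphism to
the blow-up of $\F_e$ at the centres of multiplicity $3$, and put
\[ \calA=\Omega_S(\log F_\infty)\otimes\calO_S(L),\qquad
\calA'=\pi^*\Omega_Y\otimes\calO_S(L)\subset\calA. \]
Since $L^2=4g+4-n$ and $L\cdot E_i=m_i-1$, Riemann--Roch gives
\[ \chi(\calA)=5g+1-2n,\qquad\chi(\calA')=4g+2-n_1-2n_2-2n_3. \]
On a general fibre $\Phi$, both bundles are extensions of line bundles of degrees
between $2$ and $8$. So their $H^2$ vanishes by Serre duality, and twisting by
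$-\rho\Phi$ lowers $h^0$ by at most $18\rho$. Using \eqref{gsix}, we find that
$U=H^0(\calA(-\rho\Phi))$ and $U'=H^0(\calA'(-\rho\Phi))$ satisfy
\begin{equation}\label{dimU}
\dim U\gtrsim5g-2n,\qquad\dim U'\gtrsim g+\tfrac14(n_1+n_3).
\end{equation}
These spaces do not depend on $C$, and we take $C$ general with respect to them.

The space $Q$ of Lemma~\ref{conormal} has dimension $g-10+\rho$. It contains the
restriction of $H^0(L-2\Phi)\,d\varphi$, which has dimension at least $g-10$,
because $H^0(L)\cong H^0(K_C)$ and $L\cdot\Phi=4$. So the polar parts of the
quotients $q/d\varphi|_C$, for $q\in Q$, span a space of dimension at most
$\rho$. Hence there is a set $X\subset\PP^1$ of $\rho$ points with the following
property: if $q\in Q$ and $q/d\varphi|_C$ has no pole over $X$, then it has no
pole at all. Let $s\in H^0(\rho\Phi)$ be the section with divisor $\varphi^*X$.

Write each $\eta\in U$ as
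\[ \eta=a\,d\varphi+b\,df, \]
where $a$ and $b$ are rational sections of $L-(\rho+2)\Phi$ and $L-\rho\Phi-2F$.
Then $q=s\eta|_C$ lies in $Q$, and $q/d\varphi|_C=sa|_C$. At a point over $X$
where $x$ has ramification index $\iota$, the section $s|_C$ vanishes to order
$\iota$, while $d\varphi|_C$ vanishes to order $\iota-1$. So $sa|_C$ has no pole
over $X$, and therefore
\begin{equation}\label{regulara}
sa|_C\text{ is regular on all of }C.
\end{equation}

Let $D$ be the sum of those components of $R$, with their multiplicities, that
meet $C$ only over $X$ or not at all. Then $F\cdot D\leq5\rho$. A component
$\Gamma$ of $R_1=R-D$ meets $C$ in a point that is not over $X$, and this is a
general point of $\Gamma$ because $C$ is general. By \eqref{regulara}, applied to
a basis of $U$, no $a$ has a pole along $\Gamma$. Since $df$ does not vanish on
$C$, no $b$ has a pole along $\Gamma$ either. But
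$b=(\eta\wedge d\varphi)/(df\wedge d\varphi)$ has poles bounded by $R+F_\infty$,
and by $R$ if $\eta\in U'$. Thus $\eta\mapsto sb$ defines linear maps
\[ U\to H^0(K+D),\qquad U'\to H^0(K+D-F). \]

If $b=0$, then $\eta=a\,d\varphi$, and $a$ can have poles only along components
of fibres of $\varphi$. If moreover $a|_C=0$, then $a$ has $6$ zeros and degree
$4$ on a general $\Phi$, so $a=0$. Hence both kernels embed in $Q$ and have
dimension $\lesssim g$. Let $V$ be the image of $U'$. Then \eqref{dimU} gives (a)
and the bound on $\dim V$.

Finally, suppose $V\neq0$. Put $\nu=\pi|_C$, let $c$ be the degree of the zero
divisor of $d\nu$, and let $\calN$ be the kernel of $\nu^*\Omega_Y\to\omega_C$.
By \eqref{pushdown}, this is a line bundle of degree $c-n_1-2n_2$. It embeds in
the conormal bundle of $C$ in $S$, which is trivial. For $\eta\in U'$, the
restriction along $C$ of $sb\,df=s\eta-sa\,d\varphi$ is a regular section of
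$\nu^*\Omega_Y\otimes\omega_C$ by \eqref{regulara}, so it is a section of
$\calN\otimes\omega_C$. As $C$ is general, $G|_C$ is the moving part of the
series spanned by these sections. Thus $K_C-G|_C$ has a nonzero section, and
$F\cdot G\leq2g-2+c-n_1-2n_2$.

It remains to see that $c\leq n_1/2$. The points of $\nu(C)$ have multiplicity at
most $2$, so $c$ is the number of its unibranch double points. The curve $C$ is
transverse to the exceptional locus of $\pi$, so each such point contributes
centres of multiplicities $2,\dots,2,1,1$.
\end{proof}

Call a fibre of $\varphi$ \emph{simple} if it contains exactly one centre $p_i$.
It then consists of two $(-1)$-curves $E_i$ and $E_i'$ meeting in a node. Both
have multiplicity one and positive degree under $f$, so neither lies in $R$.

\begin{lem}\label{node}
\begin{enumerate}
\item[(a)] We have $R_1\cdot\Phi\geq1$.
\item[(b)] The divisor $R_1$ passes through the nodes of all but $o(g)$ of the
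simple fibres.
\end{enumerate}
\end{lem}

\begin{proof}
The cover $x$ has at least $\mu+3\gtrsim2g$ branch points. So all but $o(g)$ of
its ramification lies over simple branch points. Suppose that $R_1\cdot\Phi=0$.
Then the components of $R_1$ that meet $C$ are multiple components of fibres of
$\varphi$. Since $F\cdot R_1\approx2g$, there are $\gtrsim2g$ nonreduced fibres
over simple branch points. In such a fibre, the last multiple component created
by the blow-ups is a $(-1)$-curve $E_i$. It meets $C$ in $m_i$ ramification
points of $x$, so $m_i=1$. Thus $n_1\gtrsim2g$, contradicting \eqref{severi}.

For (b), let $\Lambda$ be the union of the curves in $\psi(D)$. Its two degrees
are at most $D\cdot\Phi\leq10$ and $F\cdot D=o(g)$. Taking the discriminant, we
see that all but $o(g)$ of the lines $\{x_0\}\times\PP^1$ meet $\Lambda$ only
transversally, at smooth points. Let $p$ be the node of a simple fibre over such
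a line, and suppose that $p\notin R_1$. The germ of $\psi$ at $p$ is finite and
unramified outside $\Lambda$. Choose local coordinates $(u,v)$ at $\psi(p)$ in
which the line is $u=0$ and $\Lambda$ is contained in $v=0$. The germ is then
isomorphic to $(u,w)\mapsto(u,w^\iota)$ for some $\iota\geq1$. So the fibre $u=0$
is smooth at $p$, which is absurd.
\end{proof}

We now distinguish two cases, according to whether $V$ vanishes.

\subsection*{Triple points}

\begin{prop}\label{triple}
Under \eqref{hyp}, we have $V=0$ for all large $g$.
\end{prop}

\begin{proof}
Suppose that $V\neq0$ along a subsequence, and let $G$ be its moving part. By
Lemma~\ref{node}(a),
\begin{equation}\label{degG}
0\leq G\cdot\Phi\leq(K+D-F)\cdot\Phi=2-R_1\cdot\Phi\leq1.
\end{equation}
If $G\cdot\Phi=0$, then $G\sim k\Phi$ and $\dim V\leq k+1=\frac16F\cdot G+1$.

If $G\cdot\Phi=1$, then a general member of $|G|$ is irreducible by Bertini's
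theorem, hence a section of $\varphi$, and so $\dim V\leq G^2+2$. Write
$G=h+\beta\Phi-\sum\gamma_iE_i$. We have $\gamma_i\in\{0,1\}$, because $G$ is nef
and both $E_i$ and $\Phi-E_i$ are effective. Then
\[ F\cdot G=m+6\beta-\sum m_i\gamma_i\geq m+3G^2, \]
so $\dim V\leq\frac13(F\cdot G-m)+2$.

Lemma~\ref{poles}(b) and \eqref{gsix} give
$F\cdot G\lesssim\frac13n_1-\frac23n_2+\frac32n_3$. In both cases, therefore,
\[ \tfrac14n_1+\tfrac14n_3\lesssim\dim V\lesssim
\tfrac1{12}n_1-\tfrac19n_2+\tfrac14n_3. \]
Hence $n_1$ and $n_2$ are $o(g)$. It follows that $n_3\approx\frac43g$, that
$\sum m_i\approx4g$, and that $\dim V\approx g/3$.

Suppose that only $o(g)$ fibres are simple. Build a closed set $J$ by taking the
centres in the other fibres, one fibre after another, for as long as
$\deg N_J\geq\frac53g$. Then $\#J\approx\frac79g$ and
$\ell(J)\leq\frac12\#J+1$. By \eqref{Jcount} and Lemma~\ref{clifford}, we get
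$\mu\lesssim\frac76g+\frac{13}{18}g=\frac{17}9g$, contrary to \eqref{hyp}.

So by Lemma~\ref{node}(b) we may assume that $R_1$ passes through the node of
some simple fibre. Then $R_1\cdot\Phi\geq2$, and \eqref{degG} gives $G\sim k\Phi$
with $k\gtrsim g/3$. But $|K_C-kA|\neq\emptyset$ by Lemma~\ref{poles}(b), and
this contradicts Lemma~\ref{functions}(b).
\end{proof}

\subsection*{Double points}

\begin{prop}\label{double}
No sequence of families satisfies \eqref{hyp}.
\end{prop}

\begin{proof}
By Propositions~\ref{seven} and~\ref{triple}, we may assume that $d=6$ and $V=0$.
Then $n_1$ and $n_3$ are $o(g)$, by Lemma~\ref{poles}(b). From \eqref{gsix},
\eqref{severi} and Lemma~\ref{poles}(a) we obtain
\[ n\approx n_2\approx\tfrac32g,\qquad m\approx\tfrac12g,\qquad e=o(g),\qquad
h^0(K+D)\gtrsim g. \]

We first claim that all but $o(g)$ centres lie in simple fibres. If not, then for
some fixed $0<c\leq\frac12$ there is, along a subsequence, a closed set $J$ with
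$\#J\approx cg$ and $\ell(J)\leq\frac12\#J+1$. Then $\deg N_J\approx(3-2c)g$, so
$h^0(N_J)\lesssim(2-2c)g$. Now \eqref{Jcount} gives $\mu\lesssim(2-\frac c2)g$,
contrary to \eqref{hyp}.

Call $E_i$ \emph{good} if $m_i=2$, its fibre is simple, and $R_1$ passes through
the node of that fibre. By the claim and Lemma~\ref{node}(b), all but $o(g)$ of
the $E_i$ are good. A good $E_i$ has $R\cdot E_i=3$, $R_1\cdot E_i\geq1$ and
$R_1\cdot E_i'\geq1$. Hence
\begin{equation}\label{good}
(K+D)\cdot E_i\leq1\text{ for good }E_i,\qquad(K+D)\cdot\Phi\leq6.
\end{equation}
In particular $(K+D-F)\cdot E_i<0$, so a member of $|K+D-F|$ would contain every
good $E_i$. These curves have total degree $\approx3g$ on $F$, whereas
$F\cdot(K+D-F)\approx2g$. As $F$ is nef, we get $H^0(K+D-F)=0$.

Write $K+D\sim G+B$, where now $G$ is the moving part of $|K+D|$ and $B$ is the
fixed part. We have just seen that $H^0(G)$ injects into $H^0(C,G|_C)$, so the
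latter has dimension $\gtrsim g$. Riemann--Roch and Clifford's theorem give
$F\cdot G\gtrsim2g$. Hence
\[ F\cdot G\approx2g,\qquad F\cdot B=o(g). \]
So only $o(g)$ good curves lie in $B$, and the others have $G\cdot E_i\in\{0,1\}$
by \eqref{good}. Let $E$ be the sum of $k\leq g/7$ good curves with
$G\cdot E_i=0$. Then $h^0(G-E)\gtrsim g-k$, and this space injects into
$H^0(C,(G-E)|_C)$. The line bundle here has degree $\approx2g-2k$, so
Lemma~\ref{clifford} gives $g-k\lesssim g-\frac53k$. Thus $k=o(g)$, and we
conclude that $G\cdot E_i=1=L\cdot E_i$ for all but $o(g)$ indices $i$.

Put $\gamma=G\cdot\Phi$. Then $\gamma\leq6$ by \eqref{good}, and
$0\leq G\cdot E_i\leq\gamma$ for all $i$. The bundle $\varphi_*\calO_S(G)$ has
rank $\gamma+1$, and its summands have degree at most
$\frac16F\cdot G\approx g/3$. As $h^0(G)\gtrsim g$, we have $\gamma\geq2$. Put
$H=\sigma+e\Phi$, so that $F\cdot H=m+3e\approx g/2$. Then
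\begin{equation}\label{class}
D-B-F\sim G-L\sim(\gamma-4)H+\beta\Phi+\sum c_iE_i,
\end{equation}
where $\beta$ and the $c_i$ are integers with $\sum|c_i|=o(g)$. Intersecting with
$F$ gives $\beta\approx-(\gamma-4)g/12$.

Suppose that $\gamma\neq4$. Restricting \eqref{class} to $C$ gives
\[ |\gamma-4|\cdot H|_C\sim|\beta|A+P-P', \]
where $P$ and $P'$ are effective of degree $o(g)$, and $|\beta|\lesssim g/6$. A
fibre coordinate $y$ on $\F_e$ is a ratio of two sections of $H$, and therefore
of two sections of $|\gamma-4|H$. So $y|_C$ is a ratio of two functions with poles
bounded by $|\beta|A+P$. Since $y|_C\notin\C(x)$, one of them is not in $\C(x)$.
Lemma~\ref{functions}(a) now gives $\frac56g\gtrsim g$, which is absurd.

Suppose finally that $\gamma=4$, so that $\beta=o(g)$. By \eqref{class} there is
a rational function $w$ on $S$ with
\[ \divi(w)=D-B-F_\infty-W,\qquad W=\beta\Phi+\sum c_iE_i. \]
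It has degree $o(g)$ on the general fibre of $f$. By Lemma~\ref{functions}(a),
its restriction to every very general fibre is a function of $\varphi$. Hence $w$
is constant on the general fibre of $\psi$, and so it is pulled back from
$\PP^1\times\PP^1$. Thus $D-B=\psi^*\Lambda'+W$ for some divisor $\Lambda'$.
Since $(D-B)\cdot\Phi=6$ and $W\cdot\Phi=0$, some component $\Lambda_0$ of
$\Lambda'$ has positive coefficient and is not a line $\{x_0\}\times\PP^1$. Let
$\Gamma\subset S$ be a curve mapping onto $\Lambda_0$, with ramification index
$\iota$. It does not occur in $W$, so its coefficient in $D$ is at least $\iota$.
But its coefficient in $R$ is $\iota-1$, and $D\leq R$. This is a contradiction.
\end{proof}

\section{The dimension of $\Mmob$}\label{secmain}

We can now prove the second theorem of the introduction, in a sharper form.

\begin{thm}
There are constants $\varepsilon>0$ and $g_0$ with the following property. If a
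family of pencils of genus $g\geq g_0$ has at least $(2-\varepsilon)g$ moduli,
then its very general fibre has gonality at most $5$ or is an irrational cover.
Moreover, for $g\geq g_0$ the mobile curves of gonality at least $6$ depend on at
most $2g-2$ moduli, and
\[ \dim\Mmob=2g+5. \]
\end{thm}

\begin{proof}
If the first assertion failed for all $\varepsilon$ and $g_0$, there would be a
sequence of families satisfying \eqref{hyp}. This contradicts
Proposition~\ref{double}.

Enlarge $g_0$ so that $\varepsilon g_0\geq2$ and $g_0\geq8$. Gonality does not
increase under specialization, so a mobile curve of gonality at least $6$ belongs
to a family whose very general fibre has gonality at least $6$. Either this
family has fewer than $(2-\varepsilon)g\leq2g-2$ moduli, or its very general
fibre is an irrational cover, in which case it again has at most $2g-2$ moduli.
The curves of gonality at most $5$ form an irreducible variety of dimension
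$2g+5$, whose general point is mobile by Proposition~\ref{lower}.
\end{proof}

\end{document}
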